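\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\renewcommand{\labelenumii}{(\alph{enumii})}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Cent}{\mathrm{Cent}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{L}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Nb}{\overline{N}}

\begin{document}

\title{Perfect commuting graphs of groups with a component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for a finite group with a component to have a perfect commuting graph, extending the classification of Britnell and Gill for quasisimple groups. In particular we list the almost quasisimple groups, and the groups with trivial soluble radical, whose commuting graph is perfect.
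\end{abstract}

\maketitle

\section{Introduction}

The \emph{commuting graph} $\Gamma(G)$ of a finite group $G$ has the elements of $G$ as its vertices, two distinct elements being adjacent when they commute. A graph is \emph{perfect} if the chromatic number and the clique number agree on each of its induced subgraphs. Deleting the central elements of $G$ makes no difference to whether $\Gamma(G)$ is perfect.

Britnell and Gill \cite[Theorem 1]{BG} proved that a quasisimple group has a perfect commuting graph precisely when it belongs to the following list, which we call $\Q$:
\begin{itemize}
\item[] $\SL_2(q)$ with $q\ge4$;\quad $\PSL_3(2)$;\quad $\Alt_6$, $3.\Alt_6$, $6.\Alt_6$;\quad $6.\Alt_7$;
\item[] $\Sz(2^{2a+1})$ with $a\ge1$;\quad $2.\Sz(8)$, $(2\times2).\Sz(8)$;
\item[] $Z.\PSL_3(4)$ with $Z\in\{1,\ 2,\ 3,\ 2\times2,\ 6,\ 6\times2,\ 4\times4,\ 12\times4\}$.
\end{itemize}
They deduced necessary conditions on the \emph{components} (quasisimple subnormal subgroups) of any group with a perfect commuting graph. In this paper we obtain conditions that are both necessary and sufficient, for every finite group that has a component. Theorem~\ref{t:main} treats a normal component, and Theorem~\ref{t:swap} a non-normal one.

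Call two subgroups \emph{comparable} if one contains the other, and call a group \emph{nested} if any two commuting elements have comparable centralizers. Let $\Q_0$ be the part of $\Q$ consisting of
\[
\SL_2(q)\ \ (q\ge4),\qquad 6.\Alt_6,\qquad \Sz(2^{2a+1})\ \ (a\ge1).
\]
When $q$ is an odd square, $\Mat(q)$ denotes the extension of $\PSL_2(q)$ by the product of a diagonal automorphism and the involutory field automorphism; thus $\Mat(9)=\Mat_{10}$.

\begin{thm}\label{t:main}
Let $N$ be a quasisimple normal subgroup of a finite group $G$, and let $C=\Cent_G(N)$. Then $\Gamma(G)$ is perfect if and only if the following three conditions hold.
\begin{enumerate}
\item $N\in\Q$.
\item Either $C$ is abelian, or else $N\in\Q_0$, the group $C$ is nested, and no non-identity element of $Z(N)$ is a commutator of two elements of $C$.
\item One of the following is true.
\begin{enumerate}
\item $G=NC$.
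\item $G/C\cong\Mat(q)$, and $\Cent_C(x)$ is abelian for all $x\in G\setminus NC$.
\item $G/C\cong\PGL_2(q)$ with $q$ odd; $Z(N)$ contains an involution $z$, and $z\ne[c,x]$ for all $c\in C$, $x\in G$; and for one (equivalently, every) $g\in G\setminus NC$, the groups $\Cent_C(x)$ and $\Cent_C(y)$ are comparable whenever $x,y\in\langle C,g\rangle$ commute.
\end{enumerate}
\end{enumerate}
\end{thm}

If $C$ is abelian, the conditions on centralizers in (b) and (c) hold automatically.

\begin{thm}\label{t:swap}
Let $N$ be a non-normal component of a finite group $G$, and let $G_0$ be its normalizer. Let $E$ be the product of the components of $G$, and let $D=\Cent_G(E)$. Then $\Gamma(G)$ is perfect if and only if $G$ has exactly two components, $G/ED$ is cyclic of order $4$, and $G_0$ satisfies the conditions of Theorem~\ref{t:main}.
\end{thm}

For two natural classes of groups the answer is a plain list.

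\begin{cor}\label{c:lists}
Let $G$ be a non-trivial finite group.
\begin{enumerate}
\item Suppose that $G$ has a quasisimple normal subgroup $N$ with $\Cent_G(N)=Z(N)$. Then $\Gamma(G)$ is perfect if and only if $G=N\in\Q$; or $N\in\{\Alt_6,3.\Alt_6\}$ and $G/Z(N)\cong\Mat_{10}$; or $q$ is odd, $N\in\{\SL_2(q),6.\Alt_6\}$ and $G/Z(N)\cong\PGL_2(q)$.
\item Suppose that the soluble radical of $G$ is trivial. Then $\Gamma(G)$ is perfect if and only if $G$ is isomorphic to one of
\[
\PSL_3(2),\quad \Alt_6,\quad \Mat_{10},\quad \PSL_3(4),\quad S_1,\quad S_1\times S_2,
\]
where each $S_i$ is a simple group of the form $\SL_2(2^a)$ or $\Sz(2^{2a+1})$.
\end{enumerate}
\end{cor}

We can also control the composition factors that do not arise from components.

\begin{cor}\label{c:factors}
A finite group with a component and a perfect commuting graph has at most two non-abelian composition factors. If it has two, then each has the form $\PSL_2(q)$ or $\Sz(q)$.
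\end{cor}

\subsection{Relation to the literature}

Cameron has asked which finite groups have perfect commuting graphs \cite[Question 14]{Cam}. The closest earlier work, and the strongest that we know of, is \cite{BG}; we cite it by the numbering of the arXiv version. Its Theorem 1 is the case $G=N$ of our Theorem~\ref{t:main}. Its Theorem 2 restricts the components and their centralizers, but gives no converse and says nothing about outer automorphisms. In \cite[\S5]{BG} the authors propose the almost quasisimple groups as the next case. They settle several small groups, partly by computer, and leave open the extensions of $\SL_2(q)$, of $\Sz(q)$ and of the covers of $\PSL_3(4)$. Theorem~\ref{t:main} decides all of these.

A group is nested exactly when its commuting graph is a \emph{cograph}, that is, has no induced path on four vertices (Lemma~\ref{l:nested}). Arvind, Cameron, Ma and Maslova \cite{ACMM} studied this property and determined the simple groups that have it. Proposition~\ref{p:Q0} shows that the quasisimple groups that have it are those in $\Q_0$. This corrects \cite[Lemma 33(ii)]{BG}, according to which four further covers of $\Sz(8)$ and $\PSL_3(4)$ would qualify. The argument there overlooks paths whose end vertices have abelian centralizers. The main theorems of \cite{BG} do not depend on that statement.

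\subsection{Structure and methods}

In \S\ref{s:back} we assemble the results that we quote, and some ways of producing odd cycles. In \S\ref{s:aut} we show that only two kinds of outer automorphism of a group in $\Q$ can occur. The centralizer of a component is analysed in \S\ref{s:comp}, where the theorems and corollaries are proved. We close in \S\ref{s:further} with examples and with what remains open.

All groups are finite. We rely on \cite[Theorem 1]{BG}, and through it on the classification of finite simple groups. The new arguments use no computer calculation.

\section{Background}\label{s:back}

\subsection{Graphs}

As in \cite{BG}, a \emph{forbidden subgraph} is an induced subgraph which is an odd cycle of length at least $5$ or the complement of one, and a \emph{$4$-chain} is an induced path on four vertices. The Strong Perfect Graph Theorem \cite{SPGT} says that a graph is perfect if and only if it has no forbidden subgraph. Cographs are perfect, and so are graphs whose edges can be oriented transitively \cite{Gol}.

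If $x$ and $y$ are adjacent vertices of a forbidden subgraph of $\Gamma(G)$, then some vertex of that subgraph commutes with $x$ but not with $y$. In particular $\Cent_G(x)\not\le\Cent_G(y)$, and so an element with abelian centralizer lies on no forbidden subgraph.

\begin{lem}\label{l:alt path}
Let $X$ and $Y$ be disjoint sets of vertices of a graph, such that no triangle in $X\cup Y$ meets both $X$ and $Y$. Suppose that the edges between $X$ and $Y$ form a connected graph on $X\cup Y$, and that $X$ or $Y$ contains an edge. Then the graph is not perfect.
\end{lem}
\begin{proof}
Consider the paths that alternate between $X$ and $Y$, and whose ends are adjacent vertices of the same set. Choose a shortest one. Its length is even, and is not $2$. The edge joining its ends completes it to an odd cycle of length at least $5$. A chord of this cycle, whether between the two sets or inside one of them, would yield a shorter path of the same kind.
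\end{proof}

\subsection{Quasisimple groups}

For a quasisimple group $N$ we write $\Nb=N/Z(N)$. The group $\Aut(N)$ embeds in $\Aut(\Nb)$, and automorphisms of $\Nb$ lift to the universal cover. If $A\le\Nb$ is equal to its derived subgroup, let $A^*$ be the derived subgroup of the preimage of $A$ in $N$. This is a central extension of $A$ and is equal to its own derived subgroup. An automorphism of $N$ which normalizes or centralizes $A$ does the same to $A^*$.

We use the subgroup structure of $\SL_2(q)$ and $\Sz(q)$ from \cite[II.8]{Hup} and \cite{Suz62}, and the following facts from \cite{atlas} and \cite[\S6.3]{GLS}.
\begin{itemize}
\item[(F1)] The automorphisms of $3.\Alt_6$ and $3.\Alt_7$ which come from $\Sym_n\setminus\Alt_n$ or from $\PGL_2(9)\setminus\Alt_6$ invert the centre.
\item[(F2)] The group $\Out(\Sz(8))$, of order $3$, permutes the three involutions of the Schur multiplier transitively. Hence $\Out(2.\Sz(8))=1$.
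\item[(F3)] The Schur multiplier of $\PSL_3(4)$ is $W\times3$, where $W\cong4\times4$. The group $\Out(\PSL_3(4))$ is dihedral of order $12$. It is generated by the diagonal automorphism $\delta$ induced by $\diag(\omega,1,1)$, where $\omega\in\F_4\setminus\F_2$, the field automorphism $\phi$, and the inverse transpose map $\tau$. Both $\phi$ and $\tau$ invert $\delta$, and $\delta$ fixes no non-identity element of $W$.
\end{itemize}
For $i\ne j$, let $S_{ij}\cong\SL_2(4)$ be the subgroup of $\PSL_3(4)$ acting on coordinates $i$ and $j$, and let $x_{ij}=I+E_{ij}\in S_{ij}$ be the elementary transvection.

\begin{lem}\label{l:lifts}
Let $N$ be quasisimple, with $\Nb=\Sz(8)$ or $\PSL_3(4)$.
\begin{enumerate}
\item If $\Nb=\PSL_3(4)$, then $S_{ij}^*\cong\Alt_5$.
\item The centre of a Sylow $2$-subgroup of $\Nb$ has abelian preimage in $N$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We may take $N$ to be the universal cover. The multiplier of $\Alt_5$ has order $2$, so $S_{ij}^*\cap Z(N)$ is a subgroup of $W$ of order at most $2$. It is $\delta$-invariant, and hence trivial by (F3).

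(ii) For $\PSL_3(4)$ the centre in question is conjugate to a subgroup of $S_{12}$, so (i) applies. For $\Sz(8)$ it is isomorphic to $\F_2^3$. Composing the commutator map with any homomorphism $Z(N)\to\F_2$ gives an alternating form on this space. The radical is non-zero, and is invariant under an element of order $7$, so the form vanishes.
\end{proof}

\subsection{Basic lemmas}

\begin{lem}\label{l:nested}
A group $G$ is nested if and only if $\Gamma(G)$ has no $4$-chain.
\end{lem}
\begin{proof}
The middle vertices of a $4$-chain have incomparable centralizers. Conversely, let $x$ and $y$ commute, with $a\in\Cent_G(x)\setminus\Cent_G(y)$ and $b\in\Cent_G(y)\setminus\Cent_G(x)$. If $ab\ne ba$ then $a,x,y,b$ is a $4$-chain. If $ab=ba$ then $ab,a,x,y$ is one.
\end{proof}

\begin{lem}[{\cite[Propositions 31 and 32]{BG}}]\label{l:BG}
Suppose that $\Gamma(G)$ is perfect.
\begin{enumerate}
\item No three non-abelian subgroups of $G$ centralize one another. In particular $G$ has at most two components.
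\item If two non-abelian subgroups of $G$ centralize one another, then both are nested.
\end{enumerate}
\end{lem}

The first part of the next lemma extends the construction behind Lemma~\ref{l:BG}(ii). The second adapts the $5$-cycle of symplectic transvections in the proof of \cite[Proposition 21]{BG}.

\begin{lem}\label{l:five}
Let $K$ and $L$ be subgroups of $G$ which centralize one another. In each of the following situations $\Gamma(G)$ is not perfect.
\begin{enumerate}
\item There is a $4$-chain $k_1,h_1,h_2,k_2$ in $\Gamma(G)$ with $k_1,k_2\in K$, such that neither $h_1$ nor $h_2$ centralizes $L$.
\item There are $k,k'\in K$ and $\ell,\ell'\in L$ with $[k,k']=[\ell,\ell']\ne1$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Since $L$ is not a union of two proper subgroups, some element of $L$ commutes with neither $h_1$ nor $h_2$. It closes the chain to an induced $5$-cycle.

(ii) The common commutator lies in $K\cap L$, so is central in $KL$. Hence commutation is bimultiplicative on $\langle k,k',\ell,\ell'\rangle$, and it follows that $k,\ \ell,\ k',\ k'\ell',\ k\ell^{-1}\ell'$ is an induced $5$-cycle.
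\end{proof}

Call an automorphism $\alpha$ of a group $H$ \emph{bad} if $\Gamma(H\rtimes\langle\alpha\rangle)$ is not perfect. The following is a special case of invariance under isoclinism \cite[Lemma 34]{BG}.

\begin{lem}\label{l:cyclic}
Suppose that $g\in G$ normalizes a subgroup $H$ and induces $\alpha$ on it. Then $\alpha$ is bad if and only if $\Gamma(H\langle g\rangle)$ is not perfect.
\end{lem}
\begin{proof}
For $h,k\in H$, the elements $hg^i$ and $kg^j$ commute if and only if $hk^{\alpha^{-i}}=kh^{\alpha^{-j}}$. The same equation decides whether $h\alpha^i$ and $k\alpha^j$ commute. Distinct vertices of a forbidden subgraph commute with different sets of its vertices, so a forbidden subgraph in either group gives one in the other.
\end{proof}

Thus badness depends only on the class of $\alpha$ in $\Out(H)$, and $\alpha$ is bad if its restriction to some invariant subgroup is bad.

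\section{Automorphisms of quasisimple groups}\label{s:aut}

This section is devoted to the following result.

\begin{prop}\label{p:outer}
Let $N$ be a quasisimple normal subgroup of $G$, let $C=\Cent_G(N)$, and suppose that $\Gamma(G)$ is perfect. Then $G=NC$; or $G/C\cong\Mat(q)$; or $G/C\cong\PGL_2(q)$, where $q$ is odd and $N$ is $\SL_2(q)$ or $6.\Alt_6$.
\end{prop}

We have $N\in\Q$, and we must show that all other outer automorphisms are excluded. To test $\alpha\in\Aut(N)$ we normally work in $N\rtimes\langle\alpha\rangle$. Lemma~\ref{l:five}(i), with $K=N$ and $L=Z(N)$, gives a useful criterion:
\begin{itemize}
\item[($\dagger$)] if $\alpha$ acts non-trivially on $Z(N)$, and there is a $4$-chain $n_1,h_1,h_2,n_2$ with $n_i\in N$ and $h_i\in N\alpha$, then $\alpha$ is bad.
\end{itemize}

\subsection{Alternating groups}

Several cases of the next two lemmas appear in \cite[Remark 15 and Table 2]{BG}, mostly as the outcome of computations.

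\begin{lem}\label{l:transposition}
Let $N$ be $\Alt_5$, $6.\Alt_7$ or any quasisimple group with $\Nb=\Alt_6$. Then the automorphism $\alpha$ induced by $(1\,2)$ is bad.
\end{lem}
\begin{proof}
The transpositions $(1\,2),(3\,4),(1\,5),(2\,3),(4\,5)$ form an induced $5$-cycle in $\Gamma(\Sym_5)$. This deals with $\Alt_5$, and also with $\Alt_6$ and $3.\Alt_6$, since these contain an invariant subgroup $\Alt_5$ on which $\alpha$ is outer.

For $N=2.\Alt_6$ we may work in a double cover of $\Sym_6$. Let $t_1,t_2,t_3$ be lifts of $(1\,2),(3\,4),(5\,6)$; any two have commutator equal to the central involution. Let $a$ and $b$ be the lifts of order $3$ of $(3\,4\,5)$ and $(1\,2\,6)$. Then $t_1,\ a,\ b,\ t_2,\ t_1t_2t_3$ is an induced $5$-cycle.

Now let $N=6.\Alt_6$ or $6.\Alt_7$, and let $m\in N$ be a lift of order $4$ of $(3\,4)(5\,6)$. We have $m^\alpha=m^{\pm1}$, and passing to the double cover shows that $m^\alpha=m$. So $h_1=\alpha$ and $h_2=\alpha m$ commute. Both induce automorphisms of order $2$. By coprime action, $h_1$ centralizes a lift $n_1$ of $(3\,4\,5)$, and $h_2$ centralizes a lift $n_2$ of $(1\,3\,5)(2\,4\,6)$. The images in the symmetric group show that $n_1,h_1,h_2,n_2$ is a $4$-chain. Apply (F1) and ($\dagger$).
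\end{proof}

\begin{lem}\label{l:diagonal}
Let $N$ be $\PSL_2(7)$, $\PSL_2(9)\cong\Alt_6$ or $3.\Alt_6$. Then the automorphisms from $\PGL_2(q)\setminus\PSL_2(q)$ are bad.
\end{lem}
\begin{proof}
Suppose that $N$ is simple, and let $\Delta$ be the subgraph of $\Gamma(\PGL_2(q))$ induced on the involutions outside $N$. These are permuted transitively by $N$. The centralizer of one of them is a maximal subgroup of $\PGL_2(q)$, dihedral of order $12$ or $20$, and contains other vertices of $\Delta$. Hence $\Delta$ is connected. It is not bipartite, because $N$ has no subgroup of index $2$. It has no triangle, because $\PGL_2(q)$ has no elementary abelian subgroup of order $8$ and the product of two vertices lies in $N$. So a shortest odd cycle in $\Delta$ is a forbidden subgraph.

Let $N=3.\Alt_6$, and let $h_1=\alpha$ be an involution in $\PGL_2(9)\setminus\Alt_6$. By coprime action on $Z(N)$, which $\alpha$ inverts, $\Cent_N(\alpha)$ is dihedral of order $10$. Choose an involution $m$ in it, put $h_2=\alpha m$, and take $n_i\in\Cent_N(h_i)$ of order $5$. Elements of order $5$ in $\PGL_2(9)$ have cyclic centralizers of order $10$, so $n_1,h_1,h_2,n_2$ is a $4$-chain. Apply ($\dagger$).
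\end{proof}

\subsection{Linear groups of dimension 2 and Suzuki groups}

\begin{lem}\label{l:field}
Let $N$ be $\SL_2(q)$ with $q\ge4$, or $\Sz(q)$ with $q\ge8$, or $(2\times2).\Sz(8)$. Then a field automorphism $\phi$ of prime order is bad.
\end{lem}
\begin{proof}
Let $\phi$ have order $r$, and write $q=q_0^r$. If $N=\SL_2(q)$, let $V$ be the upper unitriangular subgroup. Otherwise let $V$ be the preimage of the centre of a $\phi$-invariant Sylow $2$-subgroup of $\Nb$. In all cases $V$ is abelian, by Lemma~\ref{l:lifts}. It is normalized by a cyclic group $T=\langle t\rangle$ of order $q-1$, and no element of $T\setminus Z(N)$ commutes with an element of $V\setminus Z(N)$.

Suppose first that $q_0\ge4$. We may choose $T$ so that $t^\phi=t^{q_0}$. Take $u\in\Cent_V(\phi)$ with $u\ne1$, and $s\in\Cent_T(\phi)$ of order $q_0-1$; note that $s\notin Z(N)$. We have $\phi^t=\phi d$, where $d=t^{1-q_0}$. As $0<(q_0-1)^2<q-1$, the element $d$ is not fixed by $\phi$, and in particular is not central. So $\phi$ and $\phi^t$ do not commute. Also $d$ commutes with neither $u$ nor $u^t$, so that $\phi^t$ does not commute with $u$, nor $\phi$ with $u^t$. Therefore
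\[
u,\quad \phi,\quad s,\quad \phi^t,\quad u^t
\]
is an induced $5$-cycle.

Now suppose that $q_0\in\{2,3\}$. Lemma~\ref{l:transposition} covers $q=4$ and $q=9$, so we may assume that $r$ is odd. The group $F=\Cent_N(\phi)$ is isomorphic to $\SL_2(2)$, $\SL_2(3)$ or $\Sz(2)\cong5{:}4$; for the cover of $\Sz(8)$ this follows from (F2) and coprime action. We shall apply Lemma~\ref{l:alt path} with $Y=\phi^N$. If $q\ne27$, choose $x\in F\cap V$ of order $q_0$ and put $X=x^N$. If $q=27$, choose $x\in F$ of order $4$, and let $X$ consist of one element from each pair $\{y,y^{-1}\}$ in $x^N$. Since $y$ and $y^{-1}$ have the same centralizer, $N$ acts on the graph induced on $X\cup Y$ in either case, transitively on each of $X$ and $Y$.

Suppose that a triangle in $X\cup Y$ meets both sets; we may assume that it contains $\phi$. Its other two vertices cannot both lie in $X$. Indeed, if $q_0=2$ then $F$ has no pair of commuting involutions. If $q_0=3$, then two distinct commuting elements of $X\cap F$ would be mutually inverse. This is excluded by definition when $q=27$, and otherwise because $-1$ is a non-square in $\F_q$, so that $x$ is not conjugate to $x^{-1}$. So the other vertices are $y\in X\cap F$ and $\phi'\in Y$. Then $\phi^{-1}\phi'$ is an element of order $r$ in $\Cent_F(y)$. But $\Cent_F(y)$ is a $2$-group if $q_0=2$ or $q=27$, and in the remaining case $r\ge5$ does not divide $|F|$. Hence there is no such triangle.

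Next consider the graph formed by the edges between $X$ and $Y$. The stabilizer $H\le N$ of the connected component containing the edge $\{x,\phi\}$ contains $F$ and $\Cent_N(x)$. If $q\ne27$, then $H$ contains $V$. Since $F$ does not normalize $V$, and two distinct conjugates of $V$ generate $N$, we get $H=N$. If $q=27$, then $H$ contains $\SL_2(3)$ and a cyclic group of order $28$, and again $H=N$. So this graph is connected.

Finally, if $q\ne27$ then $\{x,x^t\}$ is an edge in $X$. If $q=27$, write $u(a)=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ and choose $a\in\F_{27}$ with $a-a^\phi=1$, which is possible as $1$ has trace zero. Then $\phi^{u(a)}=\phi u(1)$ commutes with $\phi$, giving an edge in $Y$. Lemma~\ref{l:alt path} completes the proof.
\end{proof}

\subsection{Linear groups of dimension 3}

\begin{lem}\label{l:l34}
Let $N\in\Q$ with $\Nb=\PSL_3(4)$. Then every element of prime order in $\Out(N)$ is bad.
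\end{lem}
\begin{proof}
Identifying $\Nb$ with $\PSL_3(4)$ suitably, we may assume that the automorphism is $\phi$, $\phi\tau$, $\tau$ or $\delta$. Let $Z_2$ be the Sylow $2$-subgroup of $Z(N)$. It is a quotient of $W$, and since $N\in\Q$ it either has exponent at most $2$ or is equal to $W$.

Both $\phi$ and $\phi\tau$ induce outer automorphisms on $S_{12}^*\cong\Alt_5$, so they are bad by Lemma~\ref{l:transposition}.

Consider $\tau$, and suppose that $Z_2$ has exponent at most $2$. Let $A=\SL_3(2)\le\Nb$. In the universal cover $A^*$ meets the centre in a group of order at most $2$. That group consists of squares in $W$, so has trivial image in $N$. Thus in $N$ we have $A^*\cong\PSL_2(7)$. As $\tau$ is outer on $A$, it is bad by Lemma~\ref{l:diagonal}.

Suppose instead that $Z_2=W$. Then $\tau$ acts non-trivially on $Z_2$, because it inverts $\delta$. Every involution in $\Nb\tau$ is the polarity of a non-degenerate symmetric bilinear form on $\F_4^3$. Its centralizer in $\Nb$ is the isometry group of the form, isomorphic to $\mathrm{Sp}_2(4)\cong\Alt_5$. Let $A=\Cent_{\Nb}(\tau)$, let $m\in A^*$ map to an involution $\overline m\in A$, and let $B=\Cent_{\Nb}(\tau\overline m)$. Then $h_1=\tau$ centralizes $A^*$, and so commutes with $h_2=\tau m$, while $h_2$ centralizes $B^*$. Choose $n_1\in A^*$ of order $5$ and $n_2\in B^*$ of order $3$. The group $A\cap B=\Cent_A(\overline m)$ has order $4$, and $\Nb$ has no element of order $15$. So $n_1,h_1,h_2,n_2$ is a $4$-chain, and ($\dagger$) applies.

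It remains to consider $\delta$. If $Z_2=1$ then $N\rtimes\langle\delta\rangle$ is $\GL_3(4)$ or $\PGL_3(4)$. In both groups $x_{32},\ x_{12},\ x_{13},\ x_{23},\ \diag(\omega,1,1)$ is an induced $5$-cycle, as in \cite[Lemma 16]{BG}. If $Z_2\ne1$, then $\delta$ acts non-trivially on $Z_2$ by (F3). Now $h_1=\delta$ centralizes $S_{23}^*$. Let $m\in S_{23}^*$ lift $\diag(1,\omega,\omega^2)$. Then $h_2=\delta m$ commutes with $h_1$. It acts on $\Nb$ as $\diag(1,1,\omega)$, so centralizes $S_{12}^*$. If $n_1\in S_{23}^*$ lifts $x_{23}$ and $n_2\in S_{12}^*$ lifts $x_{12}$, then $n_1,h_1,h_2,n_2$ is a $4$-chain, and ($\dagger$) applies once more.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:outer}]
By Lemma~\ref{l:cyclic}, the subgroup $G/NC$ of $\Out(N)$ has no bad element. If $\Nb$ is $\Alt_7$, $\Sz(q)$ or $\PSL_3(4)$, then $G=NC$ by (F2) and Lemmas~\ref{l:transposition}, \ref{l:field} and~\ref{l:l34}.

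Otherwise $\Nb=\PSL_2(q)$, where we take $q=4$ if $N=\Alt_5$, and $q=7$ if $N=\PSL_3(2)$. The group $\Out(\Nb)$ is the direct product of a group of diagonal automorphisms, of order $\gcd(2,q-1)$, and the cyclic group of field automorphisms. By Lemmas~\ref{l:transposition} and~\ref{l:field}, $G/NC$ meets the second factor trivially. So if $G\ne NC$, then $q$ is odd and $G/C$ is $\PGL_2(q)$ or $\Mat(q)$. In the first case Lemma~\ref{l:diagonal} leaves only $N=\SL_2(q)$ and $N=6.\Alt_6$.
\end{proof}

\section{Components in finite groups}\label{s:comp}

\subsection{Nested quasisimple groups}

\begin{prop}\label{p:Q0}
A quasisimple group $N$ is nested if and only if $N\in\Q_0$.
\end{prop}
\begin{proof}
In $\SL_2(q)$ and $6.\Alt_6$ every non-central element has abelian centralizer \cite[Corollary 3]{BG}. In $\Sz(q)$ the only non-identity elements with non-abelian centralizer are the involutions, and commuting involutions have equal centralizers. So the groups in $\Q_0$ are nested.

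Conversely let $N$ be nested. Then $\Gamma(N)$ is a cograph, so $N\in\Q$. Explicit $4$-chains are given in \cite[Lemma 33(i)]{BG} for $\Alt_6$, $3.\Alt_6$, $6.\Alt_7$, $\PSL_3(2)$, and the groups $Z.\PSL_3(4)$ with $Z$ of exponent dividing $6$. Let $Z_2$ be the Sylow $2$-subgroup of $Z(N)$. We must exclude two possibilities: $\Nb=\Sz(8)$ with $Z_2\ne1$, and $\Nb=\PSL_3(4)$ with $Z_2\cong4\times4$.

Let $P$ be a Sylow $2$-subgroup of $N$, and define $V$ by $V/Z_2=Z(P/Z_2)$. In both cases $P/V$ is elementary abelian, $V/Z_2$ is elementary abelian and equal to $(P/Z_2)'$, and $P/Z_2$ is generated by elements of order $4$. The elements of $V\setminus Z_2$ commute with one another, by Lemma~\ref{l:lifts}. Their images in $\Nb$ are conjugate, so their centralizers in $N$ have the same order. Since $N$ is nested, these centralizers coincide. If $u\in P$ has order $4$ modulo $Z_2$, then $u^2\in V\setminus Z_2$, so $u$ lies in this common centralizer. Hence $V\le Z(P)$.

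It follows that $P'$ is a quotient of the exterior square of $P/V$. On the other hand $Z_2\le P'$ by transfer \cite[IV.2.2]{Hup}. For $\PSL_3(4)$ this is impossible, since $P'$ is elementary abelian. For $\Sz(8)$ we have $|P/V|=8$, so that $8\ge|P'|=8|Z_2|$, another contradiction.
\end{proof}

\subsection{The remaining automorphisms}\label{ss:remaining}

Until the end of \S\ref{ss:criterion}, $N$ is a quasisimple normal subgroup of $G$ and $C=\Cent_G(N)$. We call the elements of $G\setminus NC$ \emph{outer}.

In this subsection we assume that $q$ is odd, that $N$ is $\SL_2(q)$ or $6.\Alt_6$, and that $G/C$ is $\PGL_2(q)$ or $\Mat(q)$. Write $Z(N)=\langle z\rangle\times O$, where $z$ is an involution and $|O|\in\{1,3\}$. Thus $z\in Z(G)$ and $N/O=\SL_2(q)$.

\begin{lem}\label{l:local}
Let $x$ be an outer element.
\begin{enumerate}
\item Suppose that $G/C=\PGL_2(q)$. Then $\Cent_N(x)$ is abelian, with non-trivial cyclic image in $\Nb$. Moreover $\Cent_N(n)=\Cent_N(x)Z(N)$ for all $n\in\Cent_N(x)\setminus Z(N)$.
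\item Suppose that $G/C=\Mat(q)$. Then $\Cent_{\Nb}(x)$ is cyclic, and $x^2=n_0c_0$ for some $n_0\in N$ and $c_0\in C$ with $[c_0,x]=z$.
\item In both cases every element of $\Cent_{NC}(x)$ has the form $nc$, where $n\in N$, $c\in C$ and $[n,x]=[c,x]\in\langle z\rangle$.
\end{enumerate}
\end{lem}
\begin{proof}
The action of $x$ on $N/O$ is $n\mapsto A^{-1}n^\sigma A$, where $A\in\GL_2(q)$ has non-square determinant. Here $\sigma$ is trivial in case (i), and is the involutory field automorphism in case (ii).

(i) The matrix $A$ has distinct eigenvalues. Its centralizer in $\SL_2(q)$ is a cyclic torus of order $q\pm1$, which is also the centralizer of each of its own non-scalar elements. The preimage of this torus in $N$ is $T\times O$, with $T$ cyclic of order prime to $|O|$. Since $x$ normalizes $T$ and acts trivially on $TO/O$, we have $T\le\Cent_N(x)\le TO$. The assertions follow.

(ii) The element $x^2$ acts on $N/O$ as conjugation by $B=A^\sigma A$, and $A^{-1}B^\sigma A=B$. The determinant of $B$ is the norm of $\det A$, a non-square in the fixed field of $\sigma$. So $\det B=\lambda^2$ with $\lambda^\sigma=-\lambda$. Then $B_0=\lambda^{-1}B$ lies in $\SL_2(q)$ and satisfies $B_0^x=-B_0$. In particular $\sigma$ negates the trace of $B_0$, so this trace is not $\pm2$, and the centralizer of $B_0$ in $\SL_2(q)$ is a cyclic torus. Any $n\in\SL_2(q)$ with $n^x=\pm n$ is fixed by $x^2$, and so lies in this torus. Hence $\Cent_{\Nb}(x)$ is cyclic.

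Let $n_0\in N$ be the lift of $B_0$ whose order is prime to $|O|$, and put $c_0=n_0^{-1}x^2\in C$. Then $n_0^x=n_0z$, and so $c_0^x=c_0z$.

(iii) In both cases $\Cent_{\Nb}(x)$ has order prime to $q$; in case (i) it lies in the normalizer of a torus. So each of its elements has exactly two lifts $n$ and $nz$ of order prime to $|O|$, and for these $[n,x]\in\langle z\rangle$. Write an element of $\Cent_{NC}(x)$ as $nc$, with $n$ such a lift. Then $[n,x][c,x]=1$.
\end{proof}

\begin{prop}\label{p:M}
Suppose that $G/C=\Mat(q)$, and let $x$ be outer. If $\Cent_C(x)$ is abelian, then so is $\Cent_G(x)$. If $\Cent_C(x)$ is non-abelian, then $\Gamma(G)$ is not perfect.
\end{prop}
\begin{proof}
Suppose that $\Cent_C(x)$ is abelian. It is centralized by $c_0=n_0^{-1}x^2$, so the group
\[
R=\{c\in C:[c,x]\in\langle z\rangle\}=\langle c_0\rangle\Cent_C(x)
\]
is abelian. The preimage $U$ in $N$ of the cyclic group $\Cent_{\Nb}(x)$ is also abelian. By Lemma~\ref{l:local}(iii) we have $\Cent_{NC}(x)\le UR$, and so $\Cent_G(x)=\langle x\rangle\Cent_{NC}(x)$ is abelian.

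Suppose that $\Cent_C(x)$ is non-abelian. The elements of order $4$ in $N$ form a single conjugacy class. So after replacing $x$ by another element of $Nx$, which does not change $\Cent_C(x)$, we may assume that $x$ centralizes such an element $m$. The group $H=N\langle x\rangle$ contains the commuting elements $m$ and $c_0$. Now $x$ centralizes $m$ but not $c_0$, while $N$ centralizes $c_0$ but not $m$. So $H$ is not nested. Since $H$ centralizes $\Cent_C(x)$, Lemma~\ref{l:BG}(ii) shows that $\Gamma(G)$ is not perfect.
\end{proof}

\subsection{The centralizer of a component}\label{ss:criterion}

\begin{prop}\label{p:criterion}
Let $N\in\Q_0$. Suppose either that $G=NC$, or that $G/C=\PGL_2(q)$ with $N$ and $z$ as in \S\ref{ss:remaining}. Then $\Gamma(G)$ is perfect if and only if both of the following hold.
\begin{itemize}
\item[(A)] No non-identity element of $Z(N)$ is a commutator of two elements of $C$; and $z\ne[c,x]$ for all $c\in C$ and all outer $x$.
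\item[(B)] $\Cent_C(x)$ and $\Cent_C(y)$ are comparable whenever $x,y\in G$ commute.
\end{itemize}
Moreover, let $K=C$ if $G=NC$, and otherwise let $K=\langle C,g\rangle$ for any one outer element $g$. In the presence of {\rm(A)}, it is enough to check {\rm(B)} for $x,y\in K$.
\end{prop}
\begin{proof}
Write $\nu(x)=\Cent_N(x)$ and $\gamma(x)=\Cent_C(x)$. We first note that (A) implies
\begin{equation}\label{e:split}
\Cent_{NC}(x)=\nu(x)\gamma(x)\quad\text{for all }x\in G.
\end{equation}
For outer $x$ this is Lemma~\ref{l:local}(iii). For $x\in NC$ it follows from the identity $[nc,n'c']=[n,n'][c,c']$ and the fact that $N\cap C=Z(N)$.

\emph{Necessity of} (A). Suppose that $1\ne[c,c']\in Z(N)$ with $c,c'\in C$. Replacing $c$ by a power, we may assume that $[c,c']$ has prime order. It is then a commutator in $N$ too, since $\langle z\rangle$ is the centre of a quaternion subgroup, and $O$, if non-trivial, is the centre of an extraspecial subgroup of order $27$. So Lemma~\ref{l:five}(ii) applies.

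Suppose that $[c,x]=z$, with $c\in C$ and $x$ outer. Choose $a,b\in\F_q$ such that $-(a^2+b^2)$ is a non-square, and put
\[
A=\begin{pmatrix}a&b\\b&-a\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
so that $AJ=-JA$. Let $h_1\in Nx$ act on $N/O$ as $A$, and let $m\in N$ be the lift of $J$ of order $4$. Then $m^{h_1}=mz$ and $c^{h_1}=cz$, so $h_1$ commutes with $h_2=h_1mc$. Choose $n_i\in\nu(h_i)\setminus Z(N)$. The element $h_2$ acts on $N/O$ as $AJ$, which does not commute with $A$. As commuting is an equivalence relation on the non-scalar elements of $\GL_2(q)$, the sequence $n_1,h_1,h_2,n_2$ is a $4$-chain. Neither $h_1$ nor $h_2$ centralizes $c$, so Lemma~\ref{l:five}(i) applies.

\emph{Necessity of} (B). We may assume (A). Suppose that $x$ and $y$ commute, with $a\in\gamma(x)\setminus\gamma(y)$ and $b\in\gamma(y)\setminus\gamma(x)$. We claim that there is a $4$-chain with both ends in $C$. If $ab\ne ba$, take $a,x,y,b$. Otherwise we use the fact that one of $x$, $y$ and $xy$ lies in $NC$. If $y\in NC$, then by \eqref{e:split} some $c\in\gamma(x)$ acts on $C$ as $y$ does, and we take $ab,a,x,c$. The case $x\in NC$ is symmetric. If $xy\in NC$, then some $c\in\gamma(x)$ acts on $C$ as $xy$ does, and we take $b,a,x,c$.

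Call the chain $c_1,h_1,h_2,c_2$. Every element of $G$ centralizes a non-central element of $N$, by Lemma~\ref{l:local}(i) in the outer case. If $h_1\in C$, multiply it by an element of $\nu(h_2)\setminus Z(N)$; then treat $h_2$ in the same way. We still have a $4$-chain, and now neither middle vertex centralizes $N$. Lemma~\ref{l:five}(i) shows that $\Gamma(G)$ is not perfect.

\emph{Sufficiency.} Assume (A) and (B), and suppose that $\Lambda$ is a forbidden subgraph of $\Gamma(G)$. Write $x\to y$ when there are strict inclusions $\nu(x)<\nu(y)$ and $\gamma(x)>\gamma(y)$. We show in three steps that this relation orients $\Lambda$ transitively, which is a contradiction.

\emph{Step 1: if $x$ is an outer vertex of $\Lambda$ and $y$ is a neighbour of $x$ in $\Lambda$, then $y\in C$ and $x\to y$.} By \eqref{e:split} we have $\Cent_G(x)=\langle x\rangle\nu(x)\gamma(x)$. Since $\nu(x)$ is abelian, it is central in this group, and so $\nu(x)\le\nu(y)$. As $\Cent_G(x)\not\le\Cent_G(y)$, we must have $\gamma(x)\not\le\gamma(y)$, and (B) gives $\gamma(y)<\gamma(x)$. If $y$ were outer, the same argument would give the opposite inclusion. Hence $y=nc$ with $n\in\nu(x)$ and $c\in\gamma(x)$.

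Suppose that $n\notin Z(N)$. Then $\nu(y)=\nu(x)Z(N)$ by Lemma~\ref{l:local}(i), and $Z(N)\le\gamma(y)\le\gamma(x)$. So $\Cent_G(y)=\langle x\rangle\nu(y)\gamma(y)\le\Cent_G(x)$, which is impossible. Thus $y\in C$, and $\nu(y)=N>\nu(x)$.

\emph{Step 2: if $x,y\in NC$ are adjacent in $\Lambda$, then $x\to y$ or $y\to x$.} The factors of $x$ and $y$ in $N$ commute, by (A), and $N$ is nested. So $\nu(x)$ and $\nu(y)$ are comparable, as are $\gamma(x)$ and $\gamma(y)$. If the claim fails, we may therefore assume that $\nu(x)\le\nu(y)$ and $\gamma(x)\le\gamma(y)$. Some vertex $w$ of $\Lambda$ commutes with $x$ but not with $y$, and by \eqref{e:split} it is outer. Step 1 gives $x\in C$ and $\gamma(x)<\gamma(w)$. Then $\nu(y)=N$, so $y\in C$. Now $y\in\gamma(x)\le\gamma(w)$, contrary to the choice of $w$.

\emph{Step 3: if $x\to y\to w$ along edges of $\Lambda$, then $x$ and $w$ are adjacent.} We have $y\notin C$, because $\nu(y)\ne N$. By Step 1, neither $x$ nor $w$ is outer. Write $x=nc$ and $w=n'c'$, with $n,n'\in N$ and $c,c'\in C$. Then $n\in\nu(x)\le\nu(w)$ and $c'\in\gamma(w)\le\gamma(x)$. So $x$ and $w$ commute, and clearly $x\to w$.

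\emph{The final assertion.} Assume (A), and let $x,y\in G$ commute. It suffices to find commuting elements of $K$ which act on $C$ as $x$ and $y$ do. If $x,y\in NC$, take their factors in $C$. If $x$ is outer, write $y=x^inc$ with $n\in\nu(x)$ and $c\in\gamma(x)$. Choose $k\in K\cap Nx$, and take $k$ and $k^ic$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that $\Gamma(G)$ is perfect. Then (i) holds by \cite[Theorem 1]{BG}. If $C$ is non-abelian, then $N$ and $C$ are nested by Lemma~\ref{l:BG}(ii), and $N\in\Q_0$ by Proposition~\ref{p:Q0}. Proposition~\ref{p:criterion}, applied to $NC$, gives the rest of (ii). Proposition~\ref{p:outer} leaves three possibilities for $G/C$. If $G/C\cong\Mat(q)$, then (b) is trivial for abelian $C$, and otherwise follows from Proposition~\ref{p:M}, since then $N\in\Q_0$. If $G/C\cong\PGL_2(q)$, then (c) follows from Proposition~\ref{p:criterion}.

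Conversely, assume (i)--(iii). We first observe that $\Gamma(NC)$ is perfect. If $C$ is abelian then it is central in $NC$, so a forbidden subgraph of $\Gamma(NC)$ would give one of $\Gamma(N)$. If $C$ is non-abelian, we use Proposition~\ref{p:criterion}. This settles case (a).

In case (b) it suffices to show that every outer element $x$ has abelian centralizer. If $N\in\Q_0$, this is Proposition~\ref{p:M}. Otherwise $N$ is $\Alt_6$ or $3.\Alt_6$, and $C$ is central in $NC$. The group $\Cent_{\Nb}(x)$ is cyclic, by the calculation in Lemma~\ref{l:local}(ii). So $\Cent_{NC}(x)$ is abelian, and hence so is $\Cent_G(x)$.

In case (c) the group $N$ is $\SL_2(q)$ or $6.\Alt_6$, and Proposition~\ref{p:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:swap}]
By Lemma~\ref{l:BG}(i) we may assume that $G$ has exactly two components, $N$ and $N_1$. They are interchanged by every $g\in G\setminus G_0$. Note that $ED$ consists of the elements of $G_0$ which induce inner automorphisms on both.

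Suppose that $\Gamma(G)$ is perfect, so that $G_0$ satisfies the conditions of Theorem~\ref{t:main}. We claim that $g^2$ induces an outer automorphism of $N$, for every $g\notin G_0$. For $n\in N$, the element $(gn)^2=g^2n^gn$ acts on $N$ as $g^2n$. So if the claim fails, we can choose $g$ so that $g^2$ centralizes $N$. Take $a,b\in N$ with $[a,b]\notin Z(N)$. Then
\[
g,\quad aa^g,\quad a,\quad b^g,\quad bb^g
\]
is an induced $5$-cycle, a contradiction.

By Theorem~\ref{t:main}, $G_0$ induces a group of outer automorphisms of order $2$ on each component. If some $k\in G_0$ were outer on $N$ and inner on $N_1$, then $(gk)^2=g^2k^gk$ would be inner on $N$, contrary to the claim. By symmetry $|G_0:ED|=2$. As $g^2\notin ED$, the group $G/ED$ is cyclic of order $4$.

Conversely, suppose that $G/ED$ is cyclic of order $4$ and that $\Gamma(G_0)$ is perfect. Lemma~\ref{l:BG}(i) shows that $D$ is abelian, and so central in $ED$. Let $g\notin G_0$. Then $\Cent_G(g)=\langle g\rangle\Cent_{ED}(g)$. The element $x=g^2$ lies outside $ED$, so it is outer on one component and, after conjugating by $g$, on both.

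Put $C=\Cent_G(N)$. This group is non-abelian, so $N\in\Q_0$, and $G_0$ falls under case (b) or (c) of Theorem~\ref{t:main}. The image of $\Cent_{NC}(x)$ in $\Nb$ is cyclic, by Lemma~\ref{l:local}(ii) in case (b), and by \eqref{e:split} and Lemma~\ref{l:local}(i) in case (c). Hence $\Cent_{ED}(g)$ has cyclic image in $\Nb$. An element of the kernel centralizes $N$ and commutes with $g$, so it centralizes $N_1$ and lies in $D$. Therefore $\Cent_{ED}(g)$ is abelian, and so is $\Cent_G(g)$. Every forbidden subgraph of $\Gamma(G)$ would thus lie in $G_0$, and so $\Gamma(G)$ is perfect.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:lists}]
(i) Apply Theorem~\ref{t:main} with $C=Z(N)$. When $N$ is $\SL_2(q)$ or $6.\Alt_6$ and $q$ is odd, we have $[Z(N),G]\le O$. So the condition on $z$ in case (c) holds, while $G/C\cong\Mat(q)$ is impossible by Lemma~\ref{l:local}(ii).

(ii) The listed groups satisfy the conditions of Theorem~\ref{t:main}. Conversely, let $\Gamma(G)$ be perfect. The socle $E$ of $G$ is a direct product of one or two simple components, and $\Cent_G(E)=1$. If there is one component, use (i). If there are two, then both lie in $\Q_0$, so each is $\SL_2(2^a)$ or $\Sz(2^{2a+1})$. Cases (b) and (c) of Theorem~\ref{t:main} cannot arise for these groups, so the normalizer of each component is $E$. Then $|G:E|\le2$, and Theorem~\ref{t:swap} forces $G=E$.
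\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:factors}]
Passing to a subgroup of index at most $2$, we may assume that the component $N$ is normal. Let $C=\Cent_G(N)$. Since $|G:NC|\le2$, there is nothing to prove if $C$ is soluble. Otherwise $N\in\Q_0$ and $C$ is nested.

We pass to a partition of $C/Z(C)$, as in Schmidt's work on centralizer lattices \cite{Sch}. Let $\Cent_C(x)$ be maximal among the centralizers of non-central elements of $C$. As $C$ is nested, $\Cent_C(x)$ contains $\Cent_C(y)$ for each $y\in\Cent_C(x)\setminus Z(C)$. If $y$ also lies in another such maximal centralizer $\Cent_C(x')$, then $x'\in\Cent_C(y)\le\Cent_C(x)$, and so $\Cent_C(x')=\Cent_C(x)$. Thus the maximal centralizers give a non-trivial partition of $C/Z(C)$.

By the theorem of Baer, Kegel and Suzuki (see \cite{Suz61,Zap}), an insoluble group with a non-trivial partition is $\PSL_2(q)$, $\PGL_2(q)$, $\Sz(q)$ or a Frobenius group. By results of Thompson and Zassenhaus \cite[\S\S17--18]{Pas}, an insoluble Frobenius group has just one non-abelian composition factor, namely $\Alt_5\cong\PSL_2(4)$. The corollary follows.
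\end{proof}

\section{Further remarks}\label{s:further}

The nested group in Theorem~\ref{t:main}(ii) cannot be restricted further: the theorem shows that $\Gamma(N\times H)$ is perfect for every $N\in\Q_0$ and every nested group $H$.

The situation of Theorem~\ref{t:swap} does occur. Let $q\ge5$ be odd, let $A\in\GL_2(q)$ have non-square determinant, and let $\pi$ interchange the two factors of the base group of $\GL_2(q)\wr\Sym_2$. Let $G$ be generated by $E=\SL_2(q)\times\SL_2(q)$ and $(A,1)\pi$. Then $G/ED$ is cyclic of order $4$. The subgroup $G_0$ lies in $\GL_2(q)\times\GL_2(q)$, which falls under case (c) of Theorem~\ref{t:main}. So $\Gamma(G)$ is perfect.

Our results leave Cameron's question open only for groups without components, that is, groups whose Fitting subgroup contains its own centralizer. These include all soluble groups. We do not know whether the bound of two non-abelian composition factors in Corollary~\ref{c:factors} holds for groups without components.

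\end{document}
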